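\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lm}{\ell_{max}}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\big\langle #1\big\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\vspace*{25mm}
\begin{center}
{\Large\bf On the screening length in ${\cal N}=4$ SYM plasma wind\\[3mm]
at arbitrary velocity, direction and internal angle}

\vspace{50pt}
{\bf Abstract}
\end{center}
\noindent
We study the screening length $\lm$ of a quark and an antiquark with relative $S^5$-angle $\theta$ in a strongly coupled ${\cal N}=4$ SYM plasma wind with Lorentz factor $\gamma$. For the classical string we prove that $\gamma^{1/2}\lm$ decreases strictly with the velocity, with $\theta$, and with the angle between dipole and wind. The law $\lm\simeq Z(\theta)\gamma^{-1/2}$, known for a fast perpendicular wind, is extended to the bounds
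$$Z(\theta)\,(\gamma^2-\tfrac14)^{-1/4}<\lm<\tfrac65\,Z(\theta)\,\gamma^{-1/2}\,,$$
which hold for all velocities and directions. The lower bound scales with the boosted energy density and becomes exact for $\theta\to\pi$. For perpendicular wind we also prove the generalised concavity of the potential on the short string branch.
\end{titlepage}

\section*{\large Introduction}

In the AdS/CFT correspondence the potential between static sources in strongly coupled ${\cal N}=4$ super Yang-Mills theory is computed from a classical string which joins them through the bulk \cite{Mal}. Each source carries a position on $S^5$, so the potential depends on a relative internal angle $\theta$ besides the distance $L$. At temperature $T_H$ a connecting string exists only up to a maximal value $\lm$ of $\ell=\pi T_HL$, the screening length \cite{thermal}. For a plasma at rest the role of $\theta$ was studied in \cite{DO}.

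Heavy ion collisions have motivated the study of a plasma which flows past the pair with velocity $v$ \cite{LRW,CGG}. Let $\gamma=(1-v^2)^{-1/2}$, and let $\varphi\in[0,\pi/2]$ be the angle between dipole and wind in the rest frame of the pair. For $\theta=0$, Liu, Rajagopal and Wiedemann \cite{LRW} found numerically that $\gamma^{1/2}\lm$ varies only between $0.869$ and $0.743$, and that it is largest for parallel and smallest for perpendicular wind. They suggested that $\lm$ behaves roughly like the inverse fourth root of the boosted energy density. The large velocity limit and its first correction were treated analytically in \cite{CNO,ASZ}. In this limit Natsuume and Okamura \cite{NO} showed, for a class of backgrounds, that $\varphi=\pi/2$ is a local minimum and $\varphi=0$ a local maximum. Later work has carried such numerical and asymptotic analyses to many other backgrounds, see e.g.\ \cite{later}. We know of no proof of the global behaviour at finite velocity, even for $\theta=0$.

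The wind and the internal angle were combined by Dorn and Ngo \cite{DN}. For perpendicular wind they obtained $\lm=Z(\theta)\gamma^{-1/2}+{\cal O}(\gamma^{-5/2})$ with
\be
Z(\theta)=\frac{2\sqrt2}{3^{3/4}}\,\frac{E(-h)-K(-h)}{h^{1/4}}\,,\qquad
\theta=2\sqrt{1-h}\,K(-h)\,,\qquad 0<h\le1\,,
\label{Z}
\ee
where $K$ and $E$ are the complete elliptic integrals. This leaves open what $Z(\theta)$ says about finite velocities and other directions.

We answer this question for all $0\le v<1$, $0\le\theta<\pi$ and $0\le\varphi\le\pi/2$. First we prove that $\gamma^{1/2}\lm$ is strictly decreasing in $v$, in $\theta$ and, for $v>0$, in $\varphi$. At $\theta=0$ this establishes the ordering seen numerically in \cite{LRW}. Then we derive the bounds
\be
\frac{Z(\theta)}{(\gamma^2-\frac14)^{1/4}}~<~\lm~<~\frac65\,\frac{Z(\theta)}{\gamma^{1/2}}\,.
\label{main}
\ee
In the lower bound neither $Z(\theta)$ nor the shift $\frac14$ can be enlarged. The combination $\gamma^2-\frac14$ is proportional to the energy density seen by the pair, and for $\theta\to\pi$ the energy density scaling turns out to be exact at every velocity and in every direction.

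In the last section we turn to the generalised concavity of the potential, which was conjectured in \cite{DP} and left unchecked in \cite{DN}. All statements refer to the classical string. As in \cite{LRW,DN}, $\lm$ is the limit of existence of the connected string. We do not discuss the possibly smaller distance at which that string becomes metastable.

\section*{\large General setup and comparison of strings}

We measure $t$ and $\vec x$ in units of $1/(\pi T_H)$, and put the boundary at $z=0$ and the horizon at $z=1$. With the wind along $x_3$ the metric is
\be
ds^2=\frac{R^2}{z^2}\Big(-dt^2+d\vec x^{\,2}+\gamma^2z^4(dt-v\,dx_3)^2+\frac{dz^2}{1-z^4}\Big)+R^2d\Omega_5^2\,.
\ee
By symmetry a time independent string follows a great circle of $S^5$, with angle $\vartheta$, and may be taken at $x_2=0$. Up to an additive constant the potential is its Nambu-Goto action per unit time,
\be
V=\frac{\sqrt\lambda\,T_H}{2}\int\frac1{z^2}\sqrt{(1-\gamma^2z^4)\Big(dx_1^2+z^2d\vartheta^2+\frac{dz^2}{1-z^4}\Big)+(1-z^4)\,dx_3^2}\;,
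\label{action}
\ee
with $\lambda$ the 't Hooft coupling. We consider smooth strings in the region $\gamma^2z^4<1$. As in \cite{ASZ}, the cusped configurations that occur for parallel wind \cite{AEV} are not counted.

The integral in (\ref{action}) has conserved momenta $p,q,j\ge0$ conjugate to $x_1,x_3,\vartheta$. On the half of the string along which $z$ grows they give
\begin{gather}
\frac{dx_1}{dz}=\frac{pz^2}{\sqrt P}\,,\qquad
\frac{dx_3}{dz}=\frac{1-\gamma^2z^4}{1-z^4}\,\frac{qz^2}{\sqrt P}\,,\qquad
\frac{d\vartheta}{dz}=\frac{j}{\sqrt P}\,,\label{eom}\\
P=(1-z^4)(1-\gamma^2z^4-p^2z^4-j^2z^2)-q^2z^4(1-\gamma^2z^4)\,.\nonumber
\end{gather}
We label a string by its turning point $z_c$ and by its squared direction cosines at that point, as was done for two momenta in \cite{DP,ASZ}:
\begin{gather}
\ep=\gamma^{-2}\,,\qquad k=\gamma^2z_c^4\,,\qquad m=z_c^4=\ep k\,,\nonumber\\
a=\frac{p^2z_c^4}{1-k}\,,\qquad b=\frac{q^2z_c^4}{1-m}\,,\qquad c=\frac{j^2z_c^2}{1-k}\,.
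\end{gather}
The condition $P(z_c)=0$ reads $a+b+c=1$. With $w=z/z_c$ and $u=w^4$ one finds $P=(1-u)(1-mu)N$, where
\be
N=a+bg+cs\,,\qquad g=\frac{1-ku}{1-mu}\,,\qquad s=\frac{1+kw^2}{1+w^2}\,.
\ee
On $0\le w\le1$ the functions $g$, $s$ and $N$ are positive and non-increasing. Hence every $0<k<1$ and every triple of non-negative weights with sum one defines a string. For $X=\gamma^{1/2}\ell\sin\varphi$ and $Y=\gamma^{1/2}\ell\cos\varphi$ the integration of (\ref{eom}) gives
\begin{align}
X&=2k^{1/4}\sqrt{a(1-k)}\int w^2\,d\mu\,,&
Y&=2k^{1/4}\sqrt{b(1-m)}\int w^2g\,d\mu\,,\nonumber\\
\theta&=2\sqrt{c(1-k)}\int d\mu\,,&
d\mu&=\frac{dw}{\sqrt{(1-u)(1-mu)N}}\,.
\label{XY}
\end{align}
All integrals run over $0\le w\le1$. These formulae are invariant under a common rescaling of $a,b,c$, so we may normalise the weights as we like. They also make sense at $\ep=0$, which represents $v\to1$.

For $c=1$ we have $N\ge s\,\big(1+(1-k)(a+b)\big)$ and $(1-u)(1-mu)s\ge(1-w^2)(1-k^2)$. Therefore
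\be
\theta^2\le\frac{\pi^2}{(1+k)\big(1+(1-k)(a+b)\big)}\,.
\label{apriori}
\ee
In particular no string takes the long way around the great circle.

Our main tool is the following observation. {\it Of two different strings with the same $k$ and $\ep$, each exceeds the other in at least one of the entries $X,Y,\theta$.} Let the weights be $(a,b,c)$ and $(a',b',c')$. Among the nonzero primed weights choose one with the smallest ratio of unprimed to primed value, say $a'$. If $a=0$, then $X'>0=X$. Otherwise rescale to $a=a'$. Then $b\ge b'$ and $c\ge c'$, not both with equality, so $N>N'$ and again $X'>X$. The cases of $b'$ and $c'$ are the same.

Let $\theta_*(k,\ep)$ be the value of $\theta$ for $a=b=0$. Every string with $\ell>0$ has $\theta<\theta_*$. Conversely, given $0<\theta<\theta_*$, put $(a,b,c)=(r(1-\psi),r\psi,1)$ with $0\le\psi\le1$. As $r$ runs from $0$ to $\infty$ the internal angle falls strictly from $\theta_*$ to $0$, so its prescribed value fixes a smooth function $r(\psi)$. For $\theta=0$ take $(a,b,c)=(1-\psi,\psi,0)$. As $\psi$ grows, $\varphi$ moves continuously from $\pi/2$ to $0$, and by the above observation it takes no value twice.

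Thus for $\theta<\theta_*$ there is exactly one string with given $k,\ep,\theta,\varphi$. We call its value of $\gamma^{1/2}\ell$ simply $F(k,\ep,\theta,\varphi)$, and set $F=0$ for $\theta\ge\theta_*$. The observation now yields a comparison rule. If $F_0>0$ and some string with parameters $k,\ep$ satisfies
\be
X\ge F_0\sin\varphi_0\,,\qquad Y\ge F_0\cos\varphi_0\,,\qquad\theta\ge\theta_0\,,
\label{compare}
\ee
with at least one strict inequality, then $F(k,\ep,\theta_0,\varphi_0)>F_0$. Otherwise the string with angles $\theta_0,\varphi_0$ would differ from the given one and exceed it in no entry.

The screening length is given by
\be
\gamma^{1/2}\lm=f(\ep,\theta,\varphi)=\max_{0<k<1}F(k,\ep,\theta,\varphi)\,.
\ee
We need that this maximum is attained and is continuous in $0\le\ep\le1$. By uniqueness and the compactness of the triangle $a+b+c=1$, $F$ is continuous in $(k,\ep)$. For $k\to0$ it vanishes uniformly like $k^{1/4}$, and it is positive for small $k$ because $\theta_*\to\pi$. At the other end we use
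$$
X\le\Omega(k),\quad Y\le\Omega(m),\quad\theta_*\le\sqrt2\,\Omega(k),\qquad
\Omega(k)=\int\frac{2\sqrt{1-k}\;dw}{\sqrt{(1-u)(1-ku)}}\,.
$$
Since $\Omega(k)\to0$ for $k\to1$, $F$ tends to zero uniformly unless $\theta=\varphi=0$. In that case
$$
F=2k^{1/4}\sqrt{1-m}\int\frac{w^2\sqrt{1-ku}\;dw}{(1-mu)\sqrt{1-u}}
$$
extends continuously to $k=1$. It vanishes there if $\ep=1$, and $\partial_kF\to-\infty$ if $\ep<1$. So in all cases $F$ is continuous on the closed $(k,\ep)$-square and has its maximum over $k$ in the interior, as required.

Applying (\ref{compare}) to a string of maximal separation, with $\varphi_0=\varphi$ and $\theta_0<\theta$, we obtain the first result: {\it $f$ is strictly decreasing in $\theta$.}

For the other two variables we need some identities. Define $D=u(1-u)\partial_u$, the fractions $\omega_a=a/N$, $\omega_b=bg/N$, $\omega_c=cs/N$, which add up to one, and
\be
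\rho=\frac{(1-m)u}{1-mu}\,,\qquad\sigma=\frac{(1-k)u}{1-ku}\,,\qquad
\chi=\frac{(1-k)w^2(1-w^2)}{2(1+kw^2)}\,.
\ee
Then $0\le\sigma\le\rho\le u$, $0\le2\chi\le w^2-u$, and
\be
D\ln g=\sigma-\rho\,,\qquad D\ln s=-\chi\,,\qquad D\ln N=\omega_b(\sigma-\rho)-\omega_c\chi\le0\,.
\label{DN}
\ee
For smooth $H(w)$ and $n=0,1$ the function $w^{2n+1}H\sqrt{(1-u)/((1-mu)N)}$ vanishes at both ends of the interval. Integrating its derivative gives
\be
\int w^{2n}\Big\{\Big((n+\tfrac12)(1-u)-\rho-D\ln N\Big)H+2DH\Big\}\,d\mu=0\,.
\label{ibp}
\ee
We shall use the averages
\be
\av H=\frac{\int Hw^2d\mu}{\int w^2d\mu}\,,\qquad
\av H_g=\frac{\av{gH}}{\av g}\,,\qquad
[H]=\frac{\int HN^{-1}d\mu}{\int N^{-1}d\mu}\,.
\ee

\section*{\large Dependence on direction and velocity}

We start with the direction and fix $k$ and $\ep<1$. The variation
\be
\delta a=-[g]\,,\qquad\delta b=1\,,\qquad\delta c=0
\ee
has $\delta N=g-[g]$ and thus leaves $\theta$ unchanged. It increases $\psi$, i.e.\ it turns the dipole towards the wind. We show that $\delta F>0$.

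Let $g_1=(1-k)/(1-m)<1$ be the minimum of $g$, so that $g=g_1+(1-g_1)(1-\rho)$. With $C=4\sqrt k\,(1-m)(\int w^2d\mu)^2$, the variation of $F^2=X^2+Y^2$ is
\begin{align}
\frac{\delta F^2}{C}&=\av g^2-g_1[g]-\av{\big(g_1\omega_a+\av g\,\omega_b\big)\big(g-[g]\big)}\nonumber\\
&=\big(\av g-g_1\big)\av{(1-\omega_b)g+\omega_b[g]}+g_1\av{\omega_c\big(g-[g]\big)}\,.
\end{align}
In the second line we eliminated $\omega_a$. The second factor of its first term exceeds $g_1$, hence
\be
\frac{\delta F^2}{C}>g_1(1-g_1)\,B\,,\qquad B=\av{1-\rho}+\av{\omega_c\big([\rho]-\rho\big)}\,.
\ee
For $\theta=0$ we have $\omega_c=0$ and are done.

For general $\theta$ put $\kappa=u-\rho$, so that $0\le\kappa\le u$. Eq.~(\ref{ibp}) with $n=1$, $H=1$ reads $\frac32\av{1-u}=\av{\omega_a\rho+\omega_b\sigma+\omega_c(\rho-\chi)}$, which implies
$$
\av{1-\rho}=\av{1-u}+\av\kappa\ge\av{\omega_c\big(\tfrac23\rho-\tfrac23\chi+\kappa\big)}\,.
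$$
With $n=0$, $H=1/N$ it reads $[1-u]=2[\rho]+6[D\ln N]\le2[\rho]$, which implies $3[\rho]\ge1-[\kappa]$. Together with $2\chi\le w^2-u$ these two estimates give
\be
3B\ge\av{\omega_c\big(3[\rho]-\rho-2\chi+3\kappa\big)}\ge\av{\omega_c\big(1-w^2+4\kappa-[\kappa]\big)}\,.
\ee
The last expression is a non-negative multiple of the left hand side of
\be
\big[w^2s\,(1-w^2+4\kappa)\big]-\big[w^2s\big]\big[\kappa\big]\ge\frac{1+k}2\,\big[w^2(1-w^2+4\kappa)-\kappa\big]\,,
\ee
where we used $w^2s\le\frac{1+k}2\le s$. The function averaged on the right is non-negative. For $w^2\ge\frac14$ this is obvious, and for $w^2<\frac14$ it follows from $w^2(1-w^2)\ge u\ge\kappa$. Hence $B\ge0$ and $\delta F>0$ at every turning point. Taking the maximum over $k$ we conclude: {\it for $v>0$, $f$ is strictly decreasing in $\varphi$.}

We come to the velocity. Starting from any string with $\ep<1$, we construct a deformation which increases $\ep=m/k$ and every nonzero entry of $(X,Y,\theta)$. It is a combination of the two variations
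\be
\delta_1m=1-m\,,\qquad\qquad\delta_2k=-k\,,\quad\delta_2b=-\tfrac12b\,,
\ee
where in each case the other parameters among $k,m,a,b,c$ stay fixed. Vanishing entries remain zero. We use the function
\be
\xi=\frac{1-3ku}{2(1-ku)}\,,\qquad\text{which obeys}\qquad\sigma=(1-u)\,\xi+\tfrac12(3u-1)\,.
\ee

The first variation gives $\delta_1\ln g=\rho$ and $\delta_1d\mu=\frac12(1-\omega_b)\rho\,d\mu$. So $\delta_1X>0$ if $a>0$, and $\delta_1\theta>0$ if $c>0$. For $b>0$ we find
\begin{align}
2\,\delta_1\ln Y&=\av{(3-\omega_b)\rho-1}_g=\av{(2-\omega_b)\sigma-\tfrac12(3u-1)+\omega_c\chi}_g\nonumber\\
&=\av{(2-\omega_b)(1-u)\,\xi}_g+\av{\tfrac12(1-\omega_b)(3u-1)+\omega_c\chi}_g\,.
\label{d1Y}
\end{align}
The second equality is (\ref{ibp}) with $n=1$, $H=g$. Next take $n=1$, $H=g(1-\omega_b)$ and note that $D(1-\omega_b)=-\omega_c\chi-(1-\omega_b)D\ln N$. This yields
\be
\av{\tfrac32(1-\omega_b)(3u-1)+2\omega_c\chi}_g=\av{(1-\omega_b)\big(3\kappa+2\sigma-3D\ln N\big)}_g\ge0\,.
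\ee
As $\chi\ge0$, the last average in (\ref{d1Y}) is non-negative, and
\be
2\,\delta_1\ln Y\ge\av{(2-\omega_b)(1-u)\,\xi}_g\,.
\label{d1Yb}
\ee
For $k\le\frac13$ this is positive, and $\delta_1$ is the desired deformation.

For $k>\frac13$ the minimum $\xi_1=\frac12-\frac k{1-k}$ of $\xi$ is negative, so $\omega_b\xi\ge\xi_1$. From $\delta_2\ln g=\frac12-\xi$ and $\delta_2s\le0$ we get $\delta_2\ln N\le-\omega_b\xi$, and therefore
\be
2\,\delta_2\ln X\ge\av{\omega_b\xi-\xi_1}\ge0\,,\quad
2\,\delta_2\ln\theta\ge\tfrac12\,,\quad
2\,\delta_2\ln Y\ge-\av{(2-\omega_b)\,\xi}_g\,.
\ee
Now choose $\delta=\delta_1+(1-\frac1{3k})\,\delta_2$. It increases $\ep$, and it increases $X$ and $\theta$ unless they vanish. In the variation of $Y$ a square appears,
\be
2\,\delta\ln Y\ge\Big\langle(2-\omega_b)\,\frac{(1-3ku)^2}{6k(1-ku)}\Big\rangle_g>0\,.
\ee

Apply this deformation to a string of maximal separation. By (\ref{compare}) we have $f(\ep',\theta,\varphi)>f(\ep,\theta,\varphi)$ for all $\ep'$ slightly above $\ep$. Since $f$ is continuous, its maximum on any closed $\ep$-interval can then lie only at the right end. So $f$ is strictly increasing in $\ep$, that is, {\it $f$ is strictly decreasing in $v$.}

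At $v=0$ there is no dependence on $\varphi$. With $\ell_0(\theta)$ the screening length in the plasma at rest, the results of this section give
\be
f(\ep,\theta,\tfrac\pi2)\le\gamma^{1/2}\lm\le\ell_0(\theta)\,.
\label{sandwich}
\ee
They also extend the large velocity scaling law to every $\theta$ and $\varphi$, with prefactor $f(0,\theta,\varphi)$.

\section*{\large Bounds on the screening length}

By (\ref{sandwich}) it remains to control the perpendicular wind. Put $b=0$, $a+c=1$, $h=a+ck$ and $\alpha=h-k$. Then (\ref{XY}) reduces to the representation of \cite{DN},
\begin{gather}
\theta=2\sqrt{1-h}\int d\mu\,,\qquad F=2k^{1/4}\sqrt\alpha\int w^2d\mu\,,\label{perp}\\
d\mu=\frac{dw}{\sqrt{(1-mu)(1-w^2)(1+hw^2)}}\,.\nonumber
\end{gather}
At $\ep=0$ the maximum lies at $k=h/3$, so $f(0,\theta,\frac\pi2)=Z(\theta)$.

A fixed value of $\theta$ defines a function $h(m)$. With $\zeta=(1-h)w^2/(1+hw^2)$, differentiation of (\ref{perp}) gives
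\begin{gather}
h'(m)=\frac{1-h}{1-m}\;\frac{\int\rho\,d\mu}{\int(1+\zeta)\,d\mu}\,,\qquad
d\ln F^2=\Big(\frac1{2k}-\frac1\alpha\Big)dk+\frac\Sigma\alpha\,dm\,,\nonumber\\
\Sigma=h'\Big(1-\alpha\Big\langle\frac{w^2}{1+hw^2}\Big\rangle\Big)+\frac{\alpha\av\rho}{1-m}\,.
\label{Sigma}
\end{gather}
Since $m=\ep k$, at any maximum over $k$ with $\ep$ fixed we have
\be
\alpha=2k(1-\ep\Sigma)\,,\qquad
\Big(\frac{\partial\ln F^4}{\partial\ep}\Big)_{k,\theta}=\frac\Sigma{1-\ep\Sigma}\,.
\label{crit}
\ee

To estimate $\Sigma$ we use $-2D\ln N=(1-w^2)\zeta$ in (\ref{ibp}) with $H=1$. For $n=0$ and $n=1$ this gives
$$
\int(1+\zeta)\,d\mu=\int(u+2\rho+w^2\zeta)\,d\mu\,,\qquad
\av{3u+2\rho}=3+\av{(1-w^2)\zeta}\,.
$$
Inserting $\rho\le u\le\rho/(1-m)$ and $0\le\zeta\le(1-h)w^2$ we get
\be
\frac{1-h}{4-h}\le h'\le\frac{1-h}{3(1-m)}\,,\qquad
\frac35(1-m)\le\av\rho\le\frac35+\frac{1-h}{20}\,.
\label{est}
\ee
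Note also that the factor multiplying $h'$ in $\Sigma$ lies between $1-\alpha$ and $1$.

Suppose that $\Sigma\le\frac14$ at a maximum. Then (\ref{crit}) implies $\alpha\ge\frac32k$, i.e.\ $\alpha\ge\frac35h$, and (\ref{est}) gives
$$
\Sigma\ge\frac{1-h}{4-h}(1-\alpha)+\frac35\alpha
\ge\frac{1-h}{4-h}\Big(1-\frac35h\Big)+\frac9{25}h
=\frac14+\frac{9h+24h^2}{100(4-h)}\,.
$$
This is a contradiction, so $\Sigma>\frac14$. In the other direction, (\ref{est}) and (\ref{crit}) give
$$
(1-m)\Sigma\le\frac{1-h}3+\alpha\Big(\frac35+\frac{1-h}{20}\Big)\le\frac25(1-h)+\frac35\alpha=\frac25(1-m\Sigma)\,.
$$
Thus $5\Sigma\le2+3\ep k\Sigma$. Because $1-h+\alpha=1-k\le1-m$, the same line shows $\Sigma\le\frac35$. Moreover $k(3-2\ep\Sigma)=h\le1$. Eliminating $k$ we arrive at $15\Sigma\le6+\ep\Sigma(10\Sigma-1)\le6+5\ep\Sigma$. Altogether, at every maximum,
\be
\frac1{4-\ep}<\Big(\frac{\partial\ln F^4}{\partial\ep}\Big)_{k,\theta}\le\frac6{15-11\ep}\,.
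\label{slope}
\ee

To integrate this we do not need the maximum to be unique. If $k$ is a maximum for $\ep$, then $f(\ep')\ge F(k,\ep')$ for all $\ep'$, with equality at $\ep'=\ep$. Hence the lower right Dini derivative of $\ln f^4$ obeys the first inequality in (\ref{slope}), and the upper left Dini derivative obeys the second. As $f$ is continuous, $(1-\frac\ep4)f^4$ is strictly increasing in $\ep$ and $(1-\frac{11}{15}\ep)^{6/11}f^4$ is non-increasing. For perpendicular wind of any velocity we obtain
\be
\Big(1-\frac1{4\gamma^2}\Big)^{-1/4}<\frac{\gamma^{1/2}\,\lm}{Z(\theta)}\le\Big(1-\frac{11}{15\gamma^2}\Big)^{-3/22}\,.
\label{perpbound}
\ee
The right hand side starts as $1+\frac1{10}\gamma^{-2}$, which is the first correction known at $\theta=0$ \cite{ASZ}. At $\gamma=1$ it gives $\ell_0(\theta)\le(15/4)^{3/22}Z(\theta)<\frac65Z(\theta)$. Combining (\ref{perpbound}) with (\ref{sandwich}) now proves (\ref{main}) for all directions. By the values for $\theta=0$ quoted in the introduction, $\frac65$ cannot be lowered below $0.869/0.743\approx1.17$.

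The lower bound in (\ref{main}) is approached for $v\to1$ in a perpendicular wind. It is also approached for nearly antipodal sources, at any $v$ and $\varphi$. To see this put $\Delta=\frac4{3\pi}(\pi-\theta)$ and normalise $c=1$. By (\ref{apriori}), all strings with this $\theta$ have $k,a,b={\cal O}(\Delta)$. We can therefore expand (\ref{XY}) around $d\mu=dw/\sqrt{1-w^2}$, uniformly in $\ep$ and $\varphi$. (For $v=0$ the expansion at small $z_c$ appears in \cite{DO}.) With respect to this measure $w^2$ and $u$ have the mean values $\frac12$ and $\frac38$, and we find
\be
\Delta=a+b+\Big(1-\frac\ep4\Big)k+{\cal O}(\Delta^2)\,,\qquad
F^2=\frac{\pi^2}4\sqrt k\,(a+b)+{\cal O}(\Delta^{5/2})\,.
\ee
The leading term of $F^2$ is largest at $(1-\frac\ep4)k=\frac\Delta3$, a value for which $\theta<\theta_*$. Hence
\be
\lm^4=\frac{16\pi}{729}\;\frac{(\pi-\theta)^3}{\gamma^2-\frac14}\;\Big(1+{\cal O}(\pi-\theta)\Big)\,,
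\label{anti}
\ee
uniformly in $v$ and $\varphi$. The same calculation at $\ep=0$ gives $Z^4\simeq\frac{16\pi}{729}(\pi-\theta)^3$. So the ratio of $\lm$ to its lower bound tends to one, and $\frac14$ is the best possible shift.

For $N_c$ colours the plasma at rest has energy density $\frac38\pi^2N_c^2T_H^4$, equal to three times its pressure \cite{GKP}. In the frame of the pair this becomes $T^{00}=\frac18\pi^2N_c^2T_H^4(4\gamma^2-1)$. With $L_{max}=\lm/(\pi T_H)$, eq.~(\ref{anti}) says
\be
L_{max}^4\,T^{00}=\frac{8N_c^2}{729\,\pi}\,(\pi-\theta)^3\,\Big(1+{\cal O}(\pi-\theta)\Big)\,.
\ee
In this limit the screening length depends on the wind only through its energy density, as suggested in \cite{LRW}.

For a comparison with QCD, ref.~\cite{DN} proposed to average over $S^5$ with the weight $\frac8{3\pi}\sin^4\theta$, and found $\overline Z=0.5797$ numerically. The constants in (\ref{main}) do not depend on $\theta$. The averaged screening length therefore lies between $\overline Z\,(\gamma^2-\frac14)^{-1/4}$ and $\frac65\overline Z\,\gamma^{-1/2}$ at every velocity, for any distribution of dipole directions.

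\section*{\large Comments on the concavity of the potential}

Starting from reflection positivity, Dorn and Pershin \cite{DP} conjectured that the potential is concave along straight lines through the origin of the $(\ell,\theta)$-plane,
\be
{\cal K}\equiv\big(\ell^2\partial_\ell^2+2\ell\theta\,\partial_\ell\partial_\theta+\theta^2\partial_\theta^2\big)V\le0\,.
\label{conc}
\ee
They checked this numerically at zero temperature. In \cite{DN} concavity in $\ell$ alone was shown to single out the short strings, to leading order at large velocity. We now determine the sign of ${\cal K}$ for perpendicular wind of any velocity. We call a string short if $(\partial\ell/\partial z_c)_\theta>0$, and long if this derivative is negative.

The derivatives of the on-shell action are the conserved momenta \cite{DP}. In units of $\frac12\sqrt\lambda\,T_H$ we have $dV=p\,d\ell+j\,d\theta$. The Hessian of $V$ is thus the inverse of the symmetric matrix $M=\partial(\ell,\theta)/\partial(p,j)$, and
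\be
{\cal K}=\frac Q{\det M}\,,\qquad Q=(\theta,-\ell)\,M\,(\theta,-\ell)^T\,.
\ee
From $p^2=hz_c^{-4}-\gamma^2$ and $j^2=(1-h)z_c^{-2}$, the Jacobian of $(p^2,j^2)$ with respect to $(z_c,h)$ is $2(1+h)z_c^{-7}>0$. That of $(\ell,\theta)$ is $(\partial_h\theta)(\partial\ell/\partial z_c)_\theta$, and $\partial_h\theta<0$ by (\ref{perp}). So $\det M$ is negative for short strings and positive for long ones. This remains true at $\theta=0$, where $M$ is diagonal and $\partial_j\theta>0$.

It remains to show that $Q>0$. Write $P=(1-z^4)\Pi$ with $\Pi=(1-w^2)(1+hw^2)$. If the integrals of (\ref{eom}) are written as contour integrals around the branch point $z_c$, they may be differentiated under the integral sign. This produces a Hadamard finite part,
\be
Q=\frac{\ell\theta^2}p+\frac{\theta\ell^2}j+2\,{\rm f.p.}\!\int_0^{z_c}\frac{z^2\,(p\theta z^2-j\ell)^2\,dz}{\sqrt{1-z^4}\;\Pi^{3/2}}\,.
\ee
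Let $\av H_0=\int H\,d\mu/\int d\mu$ and $\beta=\av{w^2}_0$. Then $p\theta z^2-j\ell=2pjz_c^3(w^2-\beta)\int d\mu$. The rule ${\rm f.p.}\int H(1-w^2)^{-3/2}dw=-\int wH'(1-w^2)^{-1/2}dw$ leads to
\begin{gather}
Q=8z_c^3\Big(\int d\mu\Big)^3\Big\{(1-h)\beta+\alpha\beta^2-\alpha(1-h)\,U\Big\}\,,\label{Q}\\
U=\Big\langle\frac{w^2}{1+hw^2}\Big(4w^2(w^2-\beta)+(w^2-\beta)^2\Big(\frac2{1-mu}-\frac{3hw^2}{1+hw^2}\Big)\Big)\Big\rangle_0\,.\nonumber
\end{gather}
We drop the last, negative term of $U$ and use $w^2-\beta\le1-\beta$, $\av{(w^2-\beta)^2}_0\le\beta(1-\beta)$, $h\ge a$ and $m\le k$. This gives
$$
U\le\frac{6\beta(1-\beta)}{(1+a)(1-k)}\,.
$$
The density of $d\mu$ with respect to $dw/\sqrt{1-u}$ is non-decreasing. So $\beta$ is at least the mean value of $w^2$ for the latter measure, $4\Gamma(\frac34)^2/\Gamma(\frac14)^2>\frac25$. With $\alpha=a(1-k)$ and $1-h=(1-a)(1-k)$, the curly bracket in (\ref{Q}) is then at least
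\be
(1-k)\beta\Big(1-a+a\beta-\frac{6a(1-a)(1-\beta)}{1+a}\Big)\ge(1-k)\beta\,\frac{5-16a+15a^2}{5(1+a)}>0\,.
\ee

Hence {\it the generalised concavity (\ref{conc}) holds strictly on every short string and fails on every long string}, at all velocities of a perpendicular wind. The same argument with $k=m=0$ proves it for the zero temperature potential tested in \cite{DP}. We have not examined (\ref{conc}) for oblique wind.

The stronger property considered in \cite{DN}, concavity in all directions of the $(\ell,\theta)$-plane, does not hold. At $\theta=0$ the matrix $M$ is diagonal, and $\partial_\theta^2V=1/\partial_j\theta>0$.

\end{document}
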